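\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DynFO}{\ensuremath{\mathrm{DynFO}}}
\newcommand{\DynQF}{\ensuremath{\mathrm{DynQF}}}
\newcommand{\DynPROP}{\ensuremath{\mathrm{DynPROP}}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\SUCC}{\mathcal{SUCC}}
\newcommand{\ACC}{\mathrm{ACC}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\reset}{\mathrm{reset}}
\newcommand{\ite}{\mathbf{ite}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Lad}{\mathrm{Lad}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\Core}{\mathrm{Core}}
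\newcommand{\lt}{\mathrm{lt}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\INDEX}{\ensuremath{\mathrm{INDEX}}}
\newcommand{\COMMON}{\ensuremath{\mathrm{COMMON}}}
\newcommand{\oi}[2]{{]#1,#2[}}

\title{The Dynamic Complexity of Formal Languages\\ with Auxiliary Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gelade, Marquardt and Schwentick proved that quantifier-free dynamic
programs without functions maintain exactly the regular languages. This paper
studies what changes when functions are added. The characterization is
extended to programs whose functions, of any arity, gain nothing from deep
nesting, and to programs with bitwise operations on positions. In contrast,
built-in successor and predecessor functions suffice for all visibly pushdown
languages, including every Dyck language. With updatable functions, that is,
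in \DynQF, every deterministic context-free language can be maintained. These
two results answer questions of the same authors. Finally, some deterministic
one-counter language cannot be maintained with unary functions, whatever the
precomputation, and the Strong Exponential Time Hypothesis implies that some
context-free language is not in \DynQF.
\end{abstract}

\section{Introduction}

In dynamic complexity the input is edited one symbol at a time, and a program
has to know after every edit whether the current string belongs to a fixed
language. It may keep auxiliary data for this purpose. In the class \DynFO{} of
Patnaik and Immerman \cite{PI} these data are relations, and they are updated by
first-order formulas. Lower bounds for \DynFO{} have remained out of reach, which
has drawn attention to two quantifier-free fragments introduced by Hesse
\cite{Hesse}. In \DynPROP{} the auxiliary data are relations, and in \DynQF{}
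they may also be functions.

The main theorem of Gelade, Marquardt and Schwentick \cite{GMS} says that the
languages in \DynPROP{} are precisely the regular ones, even if arbitrary
relations are precomputed. For programs with functions they obtained examples.
The Dyck language $D_1$ can be maintained with built-in successor and
predecessor functions, and all Dyck languages $D_k$ are in \DynQF. They also
placed all context-free languages in \DynFO, and closed with three questions.
\begin{description}
\item[Subclasses] Does \DynQF{} contain a whole class of context-free
languages, for instance the deterministic or the unambiguous ones?
\item[Successor] Can one prove that built-in successor and predecessor
functions do not suffice for $D_2$?
\item[Separation] Is \DynQF{} weaker than \DynFO, and does it miss some
context-free language?
\end{description}
To the best of our knowledge all three have remained open. This paper makes the
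following contributions (see also Figure~\ref{fig:overview}).
\begin{itemize}
\item We extend the characterization of the regular languages to two families
of programs with functions of arbitrary arity. In \emph{shallow} programs the
functions may be updated, but terms of bounded depth reach every position that
can be reached at all. In \emph{digitwise} programs the functions are built-in
operations without carries, such as bitwise AND and XOR. Both families include
all programs covered by the theorem of \cite{GMS}. (Section~\ref{sec:reg})
\item We show that every deterministic context-free language is in \DynQF,
without precomputation. This answers the first question positively.
(Section~\ref{sec:cfl})
\item We show that successor and predecessor functions suffice for every
visibly pushdown language, and thus for every $D_k$. The lower bound sought in
the second question is therefore false. (Section~\ref{sec:cfl})
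\item We show that neither upper bound extends to the next larger class.
Some deterministic one-counter language cannot be maintained with unary
functions, or with built-in addition. Under the Strong Exponential Time
Hypothesis (SETH), some context-free language is not in \DynQF.
(Section~\ref{sec:lower})
\end{itemize}
The answer to the third question is thus conditional, and we do not settle the
case of unambiguous languages. All other results are unconditional.

\begin{figure}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Functions & Maintainable & Not maintainable\\
\hline
none & regular \cite{GMS} & all others \cite{GMS}\\
shallow or digitwise & regular & all others (Thm~\ref{thm:reg})\\
successor, or any unary & visibly pushdown (Thm~\ref{thm:vpl})
  & a deterministic CFL (Thm~\ref{thm:index})\\
updatable (\DynQF) & deterministic CFL (Thm~\ref{thm:dcfl})
  & a CFL, under SETH (Thm~\ref{thm:seth})\\
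\hline
\end{tabular}
\caption{Quantifier-free programs, arranged by the functions they may use.}
\label{fig:overview}
\end{figure}

\medskip\noindent{\bf Related work.}
Several of our tools come from \cite{GMS}: tables indexed by open intervals,
counters that are shifted by the successor function, and the use of Ramsey's
theorem and of counting in lower bounds. Lower bounds with unary functions were
proved for graph queries by Zeume and Schwentick \cite{ZS}, for unary relations,
and by Zeume \cite{Zeume}, for relations of each fixed arity.
Theorem~\ref{thm:index} gives one context-free language that defeats all arities.
Barloy et al.\ \cite{BTVZ} recently refined the theorem of \cite{GMS} in the
opposite direction, by showing that unary relations capture the group languages.

Closest to our upper bounds is the work of Schmidt, Schwentick and Todtenhoefer
\cite{SST}. They maintain real-time deterministic and visibly pushdown languages
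in constant parallel time with work $O(n^{3+\epsilon})$ and $O(n^{2+\epsilon})$,
respectively, and they too store the behavior of a pushdown automaton on
substrings. Albert \cite{Albert} achieves work $O(n^\epsilon)$ for Dyck languages,
and \cite{SSTVZ} gives a conditional lower bound on the work needed for
context-free languages. The machines in this line of research may write
concurrently, which corresponds to quantification. Here, every entry has to be
computed from a constant number of old entries.

\section{Definitions}\label{sec:defs}

We use the model of \cite{GMS}. A \emph{word structure} $W$ of size $n$ has
positions $1,\dots,n$, their order $<$, and a unary relation $R_\sigma$ for each
letter $\sigma\in\Sigma$. Position $i$ carries $W(i)\in\Sigma\cup\{\varepsilon\}$,
and $W$ represents the word $W(1)\cdots W(n)$. We write $\oi ij$ for
$\{i+1,\dots,j-1\}$. The \emph{updates} $\ins_\sigma(i)$ and $\reset(i)$ set $W(i)$
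to $\sigma$ and to $\varepsilon$, respectively.

\subsection{Dynamic Programs and Complexity Classes}

A \emph{state} of a dynamic program is a word structure with auxiliary relations
and functions on its positions. It is \emph{accepting} if a distinguished $0$-ary
relation $\ACC$ holds. For each kind of update, the program has an update formula
for each auxiliary relation and an update term for each auxiliary function. They
are evaluated in the old state, with the updated position as an extra parameter.
Update terms are built from variables, function symbols and case distinctions
$\ite(\phi,t_1,t_2)$ with quantifier-free $\phi$.

Initially all positions and auxiliary relations are empty, and functions return
their first argument. A program \emph{with precomputation} has further relations,
and possibly functions, which depend only on $n$, are otherwise arbitrary, and
never change. A program \emph{maintains} $L$ if, for every $n$ and after every
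non-empty sequence of updates, its state is accepting exactly if the current word
is in $L$. We then say that $L$ belongs to the class of the program.

\DynFO{} allows first-order update formulas. In all other classes the formulas are
quantifier-free. The class $\DynPROP(I,A)$ allows precomputed data of kind $I$ and
updatable data of kind $A$, where $\Rel$ means relations, $\Fun$ means relations
and functions, and $\bot$ means none. Thus $\DynPROP=\DynPROP(\bot,\Rel)$ and
$\DynQF=\DynPROP(\bot,\Fun)$. In $\DynPROP(\SUCC,\Rel)$ the only functions are the
constant $\min=1$ and the functions $\suc(i)=\min(i+1,n)$ and $\pre(i)=\max(i-1,1)$.

\subsection{Procedures and Unfolding}

For upper bounds we describe updates by procedures. A \emph{table} is a map whose
arguments and values consist of a bounded number of positions and of data from a
fixed finite set. It is stored in finitely many symbols. The finite data in the
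argument select the symbol, the finite data in the value are recorded by one
relation per outcome, and positions in the value are recorded by functions.

A \emph{bounded procedure} makes a constant number of steps, each of which
consults the old state, compares positions, or computes with finite data.
Unrolling it gives a decision tree whose tests are atoms and whose leaves are
terms or truth values. It therefore defines quantifier-free update formulas and
update terms. If no table has a position in its value, no updatable function is
needed.

We adopt three conventions. First, a table has to be correct only on arguments
declared \emph{valid}; on other arguments its procedure is cut off at the step
bound. Second, a procedure may obtain new entries of another table by calling the
procedure of that table. Third, as in \cite{GMS}, the initial entries may be given
by a bounded procedure, to which lookups are redirected until a flag records the
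first update.

For lower bounds we use a syntactic form of the substructure arguments in
\cite{GMS,ZS}.

\begin{lemma}\label{lem:unfold}
Let $P$ be a $\DynPROP(\Fun,\Fun)$ program and let
$\mathrm{op}_1,\dots,\mathrm{op}_t$, $t\ge0$, be kinds of updates. There is a
quantifier-free formula $\Phi(y_1,\dots,y_t)$ without $\ite$ such that, for every
state $S$ and all positions $i_1,\dots,i_t$, the updates
$\mathrm{op}_1(i_1),\dots,\mathrm{op}_t(i_t)$ take $S$ to an accepting state if and
only if $S\models\Phi(i_1,\dots,i_t)$.
\end{lemma}

\begin{proof}
The relations $R_\sigma$ also have quantifier-free update formulas. Start with the
formula $\ACC$. For $j=t,\dots,1$, simultaneously replace all changing symbols by
their update formulas or terms for $\mathrm{op}_j$, with $y_j$ as the updated
position. Finally, rewrite atoms $\alpha(\ite(\phi,t_1,t_2))$ as
$(\phi\wedge\alpha(t_1))\vee(\neg\phi\wedge\alpha(t_2))$ until no $\ite$ remains.
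\end{proof}

\section{Dynamic Complexity of Regular Languages}\label{sec:reg}

We identify two kinds of functions that add no power. In this section terms do not
contain $\ite$. Variables have depth $0$, and every function symbol adds one to the
depth.

\begin{definition}
A $\DynPROP(\Fun,\Fun)$ program is \emph{shallow} if there is a constant $d$ such
that, in every reachable state and for every set $X$ of positions, the values of
the terms of depth at most $d$ with arguments in $X$ form a set closed under all
functions.

A $\DynPROP(\Fun,\Rel)$ program is \emph{digitwise} if there is a digit set
$B=\{0,\dots,b-1\}$, $b\ge2$, and for each $a$-ary function $f$ a map
$f_0\colon B^a\to B$, with the following property. Whenever $n=b^d$ and position $i$
is identified with the $d$ digits of $i-1$, the function $f$ applies $f_0$ at every
digit place separately.
\end{definition}

\begin{example}
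A program is shallow if its only functions are updatable constants, or the
reflection $i\mapsto n+1-i$, or the least common ancestor function of a tree on the
positions. A program with bitwise AND, OR, XOR and NOT is digitwise. It is not
shallow, since $r$ positions can generate $2^{2^r}$ positions.
\end{example}

\begin{theorem}\label{thm:reg}
For every language $L$ the following are equivalent.
\begin{enumerate}
\item $L$ is regular.
\item $L\in\DynPROP$.
\item $L$ is maintained by a shallow $\DynPROP(\Fun,\Fun)$ program.
\item $L$ is maintained by a digitwise $\DynPROP(\Fun,\Rel)$ program.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is proved in \cite{GMS}, and (2) trivially
implies (3) and (4). Both remaining implications use the next lemma. We write
$(S,\bar\imath)\equiv(S',\bar\imath')$ if $\bar\imath$ in $S$ and $\bar\imath'$ in
$S'$ satisfy the same quantifier-free formulas.

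\begin{lemma}\label{lem:criterion}
Let a $\DynPROP(\Fun,\Fun)$ program maintain $L$. Suppose there is a constant $C$
such that for all $\ell$ and $r$ some $n\ge\ell$ has the following property. Among
any $C+1$ reachable states of size $n$ there are two, $S$ and $S'$, with increasing
$r$-tuples $\bar\imath,\bar\imath'$ of positions greater than $\ell$ such that
$(S,\bar\imath)\equiv(S',\bar\imath')$. Then $L$ is regular.
\end{lemma}

\begin{proof}
Otherwise there are words $u_0,\dots,u_C$ such that any two are separated by some
suffix, in the sense of Myhill and Nerode. Let $\ell\ge1$ bound the lengths of the
words, let $r$ bound the lengths of the suffixes, and choose $n$ accordingly. Let
$S_j$ be the state reached by $\reset(1)$ followed by writing $u_j$ into the first
positions. For some $j\ne j'$ we get
$(S_j,\bar\imath)\equiv(S_{j'},\bar\imath')$. Let $v$ separate $u_j$ from $u_{j'}$,
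and insert $v$ at the first $|v|$ entries of $\bar\imath$ and of $\bar\imath'$,
respectively. By Lemma~\ref{lem:unfold} the two resulting states agree on $\ACC$.
But exactly one of their words $u_jv$ and $u_{j'}v$ is in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $k\ge2$ bound the arities of the relations.

\smallskip\noindent$(3)\Rightarrow(1)$.
Let $d$ witness shallowness and let $a\ge1$ bound the arities of the functions.
Call an atom \emph{short} if its terms have depth at most $d+1$. A short atom has
at most $K=ka^{d+1}$ variables. Color each increasing $K$-tuple of a state by the
set of short atoms in $x_1,\dots,x_K$ that it satisfies. The number $C$ of possible
colors depends only on the program.

Let $\ell$ and $r\ge K$ be given. By Ramsey's theorem, if $n$ is large, every state
has an increasing $r$-tuple of positions greater than $\ell$ whose increasing
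$K$-subtuples all have one color. Among $C+1$ states, two have such tuples
$\bar\imath,\bar\imath'$ with the same color. These tuples satisfy the same short
atoms in $x_1,\dots,x_r$.

We claim that for every term $\tau$ there is a term $\tau^*$ of depth at most $d$
such that both tuples satisfy $\tau=\tau^*$. This is clear for variables. For
$\tau=f(\tau_1,\dots,\tau_j)$, shallowness gives a term $\tau^*$ of depth at most
$d$ such that $\bar\imath$ satisfies $f(\tau_1^*,\dots,\tau_j^*)=\tau^*$. This
equation is a short atom, so $\bar\imath'$ satisfies it too. By the claim, the
tuples agree on all atoms, and Lemma~\ref{lem:criterion} applies.

\smallskip\noindent$(4)\Rightarrow(1)$.
We use the theorem of Graham and Rothschild \cite{GR} in the following form.
\emph{For all $J\le r$ and $c$, and all sufficiently large $d$, if the partitions
of $\{1,\dots,d\}$ into at most $J$ classes are colored with $c$ colors, then there
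is a partition $\Pi$ into $r$ classes such that, for each $j\le J$, all coarsenings
of $\Pi$ with $j$ classes have the same color.} (The usual statement concerns a
single $j$; apply it $J$ times.)

Let $n=b^d$ and number the digit places $1,\dots,d$ by increasing significance.
List the classes of a partition $\Pi$ of the places in the order of their largest
elements. If there are $j$ classes, let $\iota_\Pi$ map $e\in B^j$ to the position
that has the $m$-th entry of $e$ at all places of the $m$-th class. This map is
injective and commutes with the digitwise functions. For a state $S$, let $S_\Pi$
be the structure on $B^j$ obtained by pulling back $S$ along $\iota_\Pi$.

Put $J=b^k$ and color each partition $\Pi$ with at most $J$ classes by $S_\Pi$. The
number $c$ of possible colors depends only on the program. Given $\ell$ and
$r\ge J$, choose $d$ large, with $b^d\ge2\ell$. Every state $S$ then has a partition
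$\Pi$ with $r$ classes as in the theorem. Let $\chi_j$ be the color of its
coarsenings with $j$ classes.

We claim that $\chi_1,\dots,\chi_J$ determine $S_\Pi$. Consider at most $k$ elements
$e_1,e_2,\dots$ of $B^r$. Merge the $m$-th and the $m'$-th class of $\Pi$ whenever
each $e_i$ has equal entries at $m$ and $m'$. This gives a coarsening $\Pi'$ with
$j\le J$ classes, and $\iota_\Pi(e_i)=\iota_{\Pi'}(e_i')$ for suitable $e_i'\in B^j$.
The merged classes are ordered by the largest indices $m$ they contain, so $j$ and
the $e_i'$ depend only on the $e_i$. Hence $\chi_j$ determines which relations hold
of $e_1,e_2,\dots$ in $S_\Pi$. This proves the claim.

Among $c^J+1$ states, two therefore have partitions with the same pulled-back
structure on $B^r$. Choose $r$ of the $b^{r-1}$ elements of $B^r$ with last entry
$b-1$, in increasing order. In both states their images have leading digit $b-1$
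and so exceed $n/2\ge\ell$. The images are corresponding tuples of isomorphic
substructures, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Dynamic Complexity of Context-free Languages}\label{sec:cfl}

We now turn to functions that do add power. Throughout this section, $z$ is the
updated position, and $W$ and $W'$ are the word structures before and after the
update.

\subsection{Deterministic Languages}

\begin{theorem}\label{thm:dcfl}
Every deterministic context-free language is in \DynQF. Functions of arity four
suffice.
\end{theorem}

One update can change the entire remaining run of a pushdown automaton. We will
see, however, that each stack in the new run is a concatenation of a bounded number
of pieces that come from runs on the old word. As in Cook's simulation of pushdown
automata \cite{Cook}, pieces of runs are named by positions and finite data.

We first establish a variant of a classical normal form. A \emph{read-pop
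automaton} is a deterministic pushdown automaton with two kinds of states. In a
\emph{read state} it reads a letter, changes its state and pushes exactly one
symbol, without inspecting the stack. In a \emph{pop state} it removes the top
symbol and changes its state depending on that symbol, without reading.

\begin{lemma}\label{lem:normal}
For every deterministic context-free language $L$ there is a read-pop automaton
with a read state $s$ and a set $F$ of read states such that the following holds.
Started in $s$ with empty stack on a word $w$, it never tries to pop the empty
stack, and it stops in $F$ if and only if $w\in L$.
\end{lemma}

\begin{proof}
By \cite[Section 10.2]{HU}, there is a deterministic pushdown automaton $M$ that
never empties its stack, reads every input completely, halts, and halts in a final
state exactly on the words of $L$. To \emph{settle} a state $p$ and a stack string
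$\beta$ means to perform $\varepsilon$-moves of $M$ until none applies or the string
is used up. A terminating settling lengthens $\beta$ by at most a constant. Indeed,
from the first moment at which the string is shortest, it is the settling of a
single symbol. Let $b\ge1$ bound this constant and the growth caused by a reading
move.

The new automaton has states $(p,\beta)$ with $|\beta|\le3b$, and its stack symbols
are strings of length $0$ or $2b$. The stack of $M$ is the concatenation of these
strings with the buffer $\beta$ on top. A state is a pop state if its buffer is
empty. In a pop state the automaton moves the top string into the buffer and
settles, which leaves at most $3b$ symbols. In a read state it performs the reading
move of $M$ and settles, which leaves at most $5b$ symbols. If there are more than
$3b$, it pushes the lowest $2b$ of them; otherwise it pushes the empty string.

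The state $s$ is the settled initial configuration of $M$, and $F$ consists of the
read states whose first component is final. Undefined moves and non-terminating
settlings do not occur in runs from $s$, so these transitions can be chosen
arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dcfl}]
Let $N$ be the automaton of Lemma~\ref{lem:normal}. A \emph{cell} is a pair $(x,p)$
of a non-empty position and a read state. It stands for the symbol that is pushed
when position $x$ is read in state $p$. We regard stacks as sequences of cells,
listed from the bottom. Positions increase along a stack.

Start $N$ in state $p$ with empty stack, about to read position $x$, so that it
pushes $c=(x,p)$. If it pushes a cell $d$ before $c$ is popped, where $d=c$ is
allowed, we call the stack at that moment a \emph{segment} and denote it by
$[c,d]$. The empty stack also counts as a segment. A segment is stored by its two
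end cells.

\medskip\noindent{\bf Observation 1.}
\emph{In any run, a block of consecutive stack cells that were pushed during the
run is a segment. In particular, prefixes of segments are segments.}

\smallskip
Indeed, let $c$ and $d$ be the first and last cell of the block. Between pushing
$c$ and pushing $d$ the automaton does not pop $c$. So it does not inspect anything
below $c$, and it behaves as in the definition of $[c,d]$.

\medskip\noindent{\it The table.}
An argument $(\pi,q,i,j)$ is valid if $0\le i<j\le n+1$, $q$ is any state, and $\pi$
is a segment whose cells have positions at most $i$. Run $N$ from state $q$ with
stack $\pi$ on the letters in $\oi ij$. The run ends either in a read state with no
letter left, or by \emph{underflow}, that is, in a pop state with empty stack. We
store
\[
\Run(\pi,q,i,j)=(q',\pi_1,\pi_2,i').
\]
Here $q'$ is the last state and $\pi_1\pi_2$ is the last stack, where $\pi_1$ is
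what remains of $\pi$ and $\pi_2$ was pushed during the run. Both are segments by
Observation~1. The position $i'$ matters only after an underflow. It is then the
last position read, or $i$ if none was read.

The values $0$ and $n+1$ are encoded by finite data, so an argument contains at
most four positions. Initially only the empty segment exists, and its entries are
$(q,\text{empty},\text{empty},i)$.

\medskip\noindent{\it Simulating $N$ on the new word.}
We represent a stack of $N$ on $W'$ by a list of \emph{items}. An item is either a
non-empty segment \emph{of $W$} that has no cell at $z$, or a single cell of $W'$ at
$z$. Cells at positions other than $z$ stand for the same symbols in $W$ and $W'$.

Suppose we are given a state $q$, an interval $\oi ij$ not containing $z$, and a
list whose cells have positions at most $i$. We \emph{advance over} $\oi ij$ by
repeating the following round.
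\begin{enumerate}
\item If the last item is a segment of $W$, remove it and call it $\pi$. Otherwise
let $\pi$ be empty.
\item Look up $\Run(\pi,q,i,j)=(q',\pi_1,\pi_2,i')$ and set $q:=q'$.
\item If $q$ is a read state, append those of $\pi_1,\pi_2$ that are non-empty, and
stop.
\item Otherwise set $i:=i'$. If $\pi$ and the list are both empty, stop with an
underflow at $i$. If $\pi$ is empty and the list is not, its last item is a cell at
$z$; remove it and change $q$ as $N$ does when popping it.
\end{enumerate}
Each lookup is valid for $W$. It also describes the behavior of $N$ on $W'$,
because neither $\pi$ nor $\oi ij$ involves $z$. The appended segments avoid $z$ and
so are items. Every round but the last shortens the list, and the last lengthens it
by at most one item.

To advance over an interval that contains $z$, first advance over $\oi iz$. Unless
an underflow occurs, $N$ is now in a read state $q$. If $W'(z)\neq\varepsilon$, append
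the cell $(z,q)$ and perform the reading move. Then advance over $\oi zj$. If this
last part underflows, then $z$ or a later position has been read, so the reported
position is correct. Thus advancing over any interval adds at most three items, and
takes a number of steps bounded in terms of the length of the list.

\medskip\noindent{\it The update.}
Let $(\pi,q,i,j)$ be valid for $W'$. We first convert the segment $\pi$ of $W'$ into
a list. This is trivial if $\pi$ is empty. A single cell $c$ is an item, either
because it lies at $z$ or because it is the segment $[c,c]$ of $W$. Otherwise
$\pi=[c,d]$ with $c=(x,p)$, and $d$ lies at a position $y>x$. Start with the list
$(c)$ and the state reached from $p$ by reading $W'(x)$, advance over $\oi xy$, and
append $d$. By the definition of a segment, the resulting list spells $\pi$. It has
at most five items.

Now set the state to $q$ and advance over $\oi ij$. This yields the last state, the
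position of a possible underflow, and the last stack as a list of at most eight
items. An item is either a prefix of an item of the converted list, and then lies
at positions at most $i$, or it lies entirely at positions greater than $i$. The
items of the first kind spell $\pi_1$ and the others spell $\pi_2$. By Observation~1
these stacks are segments of $W'$, so only their end cells are needed. These are end
cells of items.

The whole procedure is bounded. Finally, $\ACC$ is set to true if and only if the
state in the new entry $\Run(\text{empty},s,0,n+1)$ belongs to $F$.
\end{proof}

\subsection{Visibly Pushdown Languages}

The alphabet of a visibly pushdown automaton is divided into \emph{calls},
\emph{returns} and \emph{internal} letters. On a call the automaton pushes one
symbol, and on an internal letter it leaves the stack alone; in both cases it does
not inspect the stack. On a return it reads and pops the top symbol, or reads $\bot$
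if the stack is empty. It accepts by final state. Every visibly pushdown language is
accepted by a deterministic automaton of this kind \cite{AM}.

\begin{theorem}\label{thm:vpl}
Every visibly pushdown language is in $\DynPROP(\SUCC,\Rel)$. No precomputed
relations are needed.
\end{theorem}

A program of this class cannot find the bracket that matches a given one. Ours will
never compute such a position. It refers to positions indirectly, through their
nesting level, and it refers to a level as the minimal level of an interval plus an
offset. An update changes offsets only by constants, which $\suc$ and $\pre$ can
handle. Levels were used for Dyck languages in \cite{PI,GMS}, and finite summaries
of well-matched words are standard \cite{AM}.

\begin{proof}
Fix a deterministic automaton with state set $Q$. Add a call $\vdash$ that pushes
$\bot$ and a return $\dashv$, neither of which changes the state. We imagine
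$\vdash$ at the positions $1-n,\dots,0$ and $\dashv$ at the positions
$n+1,\dots,2n$.

The \emph{point} $x$, for $-n\le x\le2n$, is the gap to the right of position $x$.
The points $0,\dots,n$ are \emph{inner}. The \emph{height} is defined by $h(0)=0$ and
by letting $h(x)-h(x-1)$ be $1$ if position $x$ carries a call, $-1$ if it carries a
return, and $0$ otherwise. All heights lie in $[-2n,n]$, and those of inner points
lie in $[-n,n]$. For inner points $u\le v$ let $\mu(u,v)$ be the minimal height on
$[u,v]$.

The factor between two points is \emph{well-matched} if they have equal height and
no point between them is lower. Such a factor acts on states independently of the
stack. Its \emph{value} is this action, an element of the finite monoid $M=Q^Q$,
whose products we write from left to right. For a call $a$, a return $b$ and
$g\in M$, let $[a\,g\,b]\in M$ be the action of reading $a$, applying $g$, and
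reading $b$. For inner points $x\le y$, let $\Mid(x,y)$ be the value of the factor
between the first and the last point of minimal height in $[x,y]$.

\medskip\noindent{\it Steps and ladders.}
For an inner point $x$ and $\lambda\le h(x)$, let $\lt(x,\lambda)$ be the largest
point $\le x$ of height $\lambda$, and $\rt(x,\lambda)$ the smallest point $\ge x$ of
height $\lambda$, if these exist. Let $\lambda<h(x)$.
\begin{itemize}
\item The factor from $\lt(x,\lambda)$ to $\lt(x,\lambda+1)$ is a call $a$ followed
by a well-matched word, of value $g$, say. The \emph{left step} $A_x(\lambda)$ is
$(a,g)$.
\item The factor from $\rt(x,\lambda+1)$ to $\rt(x,\lambda)$ is a well-matched word,
of value $g$, say, followed by a return $b$. The \emph{right step} $B_x(\lambda)$ is
$(g,b)$.
\end{itemize}
A step exists if its two points do. A left step $(a,g)$ and a right step $(g',b)$
together define the map $f\mapsto[a\,(g\cdot f\cdot g')\,b]$ on $M$. The \emph{ladder}
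\[
\Lad(x,y,s,\alpha,\beta)\colon M\to M
\]
applies the maps defined by $A_x(\lambda)$ and $B_y(\lambda+s)$ for
$\lambda=\beta-1,\dots,\alpha$, in this order. It exists if all these steps do, and
it is the identity if $\alpha=\beta$. The shift $s$ lets a ladder match calls and
returns that are not matched in the current word. If $\alpha<\beta$ and the ladder
exists, then $\alpha,\beta\in[-2n,n]$ and $|s|\le3n$.

\medskip\noindent{\it The effect of an update.}
Primes refer to $W'$. Let $\sigma=W'(z)$ and $\eta=h'(z)-h(z)$. The number
$\eta\in[-2,2]$ is determined by $W(z)$ and $\sigma$. Points $x<z$ keep their height,
and points $x\ge z$ gain $\eta$.

Put $e=\min(h(z-1),h'(z))$. For $\lambda\le e$, let $\Core(\lambda)$ be the value of
the well-matched factor of the new word from $\lt(z-1,\lambda)$ to
$\rt'(z,\lambda)$, provided both points exist. In that case
\begin{align*}
\Core(e)&=\begin{cases}
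\text{the value of }\sigma&\text{if $\sigma$ is internal or $\varepsilon$,}\\
[\sigma\,g\,b]&\text{if $\sigma$ is a call and }B_z(e-\eta)=(g,b),\\
[a\,g\,\sigma]&\text{if $\sigma$ is a return and }A_{z-1}(e)=(a,g),
\end{cases}\\
\Core(\lambda)&=\Lad(z-1,z,-\eta,\lambda,e)\bigl(\Core(e)\bigr).
\end{align*}

\medskip\noindent{\bf Observation 2.}
\emph{The following equations hold whenever their left-hand side exists, and then
everything used on the right-hand side exists too.}
\begin{enumerate}
\item[(a)] \emph{If $x<z$ then $A'_x=A_x$. If $x\ge z$ and $m=\mu(z,x)+\eta$ then}
\[
A'_x(\lambda)=\begin{cases}
A_x(\lambda-\eta)&\lambda\ge m,\\
A_{z-1}(\lambda)&\lambda<m-1,\\
(\sigma,\Mid(z,x))&\lambda=m-1=h(z-1),\\
(a,\;g\cdot\Core(m)\cdot\Mid(z,x))&\lambda=m-1<h(z-1),
\end{cases}
\]
\emph{where $(a,g)=A_{z-1}(m-1)$ in the last case.}
\item[(b)] \emph{If $y\ge z$ then $B'_y(\lambda)=B_y(\lambda-\eta)$. If $y<z$ and
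$\tilde m=\mu(y,z-1)$ then}
\[
B'_y(\lambda)=\begin{cases}
B_y(\lambda)&\lambda\ge\tilde m,\\
B_z(\lambda-\eta)&\lambda<\tilde m-1,\\
(\Mid(y,z-1),\sigma)&\lambda=\tilde m-1=h'(z),\\
(\Mid(y,z-1)\cdot\Core(\tilde m)\cdot g,\;b)&\lambda=\tilde m-1<h'(z),
\end{cases}
\]
\emph{where $(g,b)=B_z(\tilde m-1-\eta)$ in the last case.}
\item[(c)] \emph{If $y<z$ or $z\le x$ then $\Mid'(x,y)=\Mid(x,y)$. Otherwise, with
$m_1=\mu(x,z-1)$ and $m_2=\mu(z,y)+\eta$,}
\[
\Mid'(x,y)=\begin{cases}
\Mid(x,z-1)&m_1<m_2,\\
\Mid(z,y)&m_1>m_2,\\
\Mid(x,z-1)\cdot\Core(m_1)\cdot\Mid(z,y)&m_1=m_2.
\end{cases}
\]
\end{enumerate}

For (a) with $x\ge z$, note that $m$ is the minimal new height on $[z,x]$, so
$h(z-1)\ge m-1$. If $\lambda\ge m$, then $\lt'(x,\lambda)=\lt(x,\lambda-\eta)$ lies
in $[z,x]$. If $\lambda<m$, then $\lt'(x,\lambda)=\lt(z-1,\lambda)$. This gives the
first two cases. The step at level $m-1$ runs from $\lt(z-1,m-1)$ to the last
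minimal point of $[z,x]$. If $h(z-1)=m-1$, it starts with the call at $z$, and $z$ is
the first minimal point of $[z,x]$. Otherwise we cut it at $\lt(z-1,m)$ and at
$\rt'(z,m)$, which is the first minimal point of $[z,x]$. The three parts give the
last case.

Part (b) is the mirror image. Here $\rt'(y,\lambda)$ is $\rt(y,\lambda)<z$ for
$\lambda\ge\tilde m$, and it is $\rt(z,\lambda-\eta)$ for $\lambda<\tilde m$. In the
last case the step is cut at $\lt(z-1,\tilde m)$ and $\rt'(z,\tilde m)$.

In (c), if $m_1\ne m_2$, all minimal points lie on one side of position $z$. If
$m_1=m_2$, we cut at $\lt(z-1,m_1)$ and $\rt'(z,m_1)$.

\medskip\noindent{\it The tables.}
A \emph{name} is a triple $(u,v,t)$ of inner points $u\le v$ and an integer $t$ such
that the level it \emph{denotes}, $\mu(u,v)+t$, lies in $[-5n,5n]$. Hence
$|t|\le6n$. For instance, $(x,x,0)$ denotes $h(x)$. The program stores
\begin{itemize}
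\item for any two names, how the denoted levels compare;
\item all existing steps $A_x(\lambda)$ and $B_x(\lambda)$, and all $\Mid(x,y)$;
\item all existing ladders $\Lad(x,y,s,\alpha,\beta)$ with $\alpha<\beta$.
\end{itemize}
In the arguments of these tables, the levels $\lambda,\alpha,\beta$ are given by
arbitrary names. All values come from fixed finite sets, so only relations are
needed.

An inner point is encoded by the position with the same number, or by finite data
meaning $0$ or $n$. This lets us compare points with $z$ and form the point $z-1$.
An integer $\pm(jn+r)$ with $0\le j\le6$ and $0\le r<n$ is encoded by its sign, by
$j$, and by the position $r+1$ if $j$ is even and $n-r$ if $j$ is odd. Using $\min$,
$\suc$, $\pre$, the order, and the tests $\suc(x)=x$ and $\pre(x)=x$, a bounded
procedure can produce $0$, negate an integer, add a constant, and compare two
integers. We will never add two variable integers.

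Initially all inner heights are $0$, so comparing names means comparing integers.
The steps are $(\vdash,\id)$ and $(\id,\dashv)$, and all values of $\Mid$ and $\Lad$
are identities.

\medskip\noindent{\it The update.}
Each name $(u,v,t)$ in the argument is first translated into a name that denotes in
$W$ what $(u,v,t)$ denotes in $W'$. If $v<z$, the name is kept. If $u\ge z$, it
becomes $(u,v,t+\eta)$. Otherwise we compare $(u,z-1,0)$ with $(z,v,\eta)$, and take
$(u,z-1,t)$ if the first level is smaller and $(z,v,t+\eta)$ if not. After this
translation, a new comparison is a single lookup.

The levels $e,m,\tilde m,m_1,m_2$, $h(z-1)$ and $h'(z)$ all have names with constant
offsets. Hence the equations for $\Core$ and those of Observation~2 are bounded
procedures. They provide the new steps and the new values of $\Mid$.

It remains to compute $\Lad'(x,y,s,\alpha,\beta)$. Call the level $m-1$
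\emph{exceptional} if $x\ge z$, and the level $\tilde m-1-s$ exceptional if $y<z$.
These levels lie in $[-4n-1,4n]$ and have the names
\[
(z,x,\eta-1)\qquad\text{and}\qquad(y,z-1,-1-s).
\]
By comparing names, cut the range $\alpha\le\lambda<\beta$ immediately below and
above each exceptional level in it. This gives at most five non-empty ranges, and
the new ladder is the composition of the new ladders for these ranges.

Consider a range $\alpha_0\le\lambda<\beta_0$ without exceptional level. By
Observation~2 there are $x^*\in\{x,z-1\}$, $y^*\in\{y,z\}$ and
$\kappa,\kappa'\in\{0,\eta\}$ such that, throughout the range,
\[
A'_x(\lambda)=A_{x^*}(\lambda-\kappa)\qquad\text{and}\qquad
B'_y(\lambda+s)=B_{y^*}(\lambda+s-\kappa').
\]
They are found by comparisons. The new ladder for this range is therefore the stored
ladder
\[
\Lad(x^*,y^*,\,s+\kappa-\kappa',\,\alpha_0-\kappa,\,\beta_0-\kappa).
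\]
For a range that consists of an exceptional level $\lambda$, we compute the steps
$A'_x(\lambda)$ and $B'_y(\lambda+s)$ by Observation~2. This requires a name for
$\lambda+s$. It is $(z,x,\eta-1+s)$ for the first exceptional level and $(y,z-1,-1)$
for the second. Every integer used is thus a constant, or is obtained from an integer
in the argument by negation and by adding a constant.

\medskip\noindent{\it Acceptance.}
In the new word, let $m_0=\mu'(0,n)$, and let $w$ be the represented word. The word
${\vdash}^{-m_0}\,w\,{\dashv}^{h'(n)-m_0}$ is well-matched, and it takes the initial
state to the same state as $w$ does. Both exponents are at most $n$, so it is a factor
of the padded word. Cutting it at the first and last minimal inner point shows that
its value is
\[
\Lad'(0,0,0,m_0,h'(0))(\id)\;\cdot\;\Mid'(0,n)\;\cdot\;\Lad'(n,n,0,m_0,h'(n))(\id).
\]
The program accepts if this value maps the initial state to a final state.
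\end{proof}

Since Dyck languages are visibly pushdown, we obtain the following.

\begin{corollary}
$D_k\in\DynPROP(\SUCC,\Rel)$ for every $k\ge1$.
\end{corollary}

\section{Beyond Visibly Pushdown and Deterministic Languages}\label{sec:lower}

{\it Unary functions and addition.}
Theorem~\ref{thm:vpl} fails as soon as the state may decide whether a letter is
pushed. For $u\in\{a,+,-\}^*$, let $\mathrm{val}(u)$ be the number of occurrences of
$a$ whose nearest preceding sign exists and is $+$. Let \INDEX{} consist of the words
$uv$ with $v\in\{0,1\}^*$ such that $v$ has a $1$ at offset $\mathrm{val}(u)$, counting
from $0$. A deterministic one-counter automaton accepts \INDEX{} by counting up on $u$
and down on $v$.

\begin{theorem}\label{thm:index}
\INDEX{} is not maintained by any $\DynPROP(\Fun,\Fun)$ program in which
\begin{enumerate}
\item all functions have arity at most one, or
\item the only functions are $\min$, $\suc$, $\pre$, and addition and subtraction
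modulo $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose there is such a program, and let $k\ge2$ bound the arities of its relations.
Let $t=k+1$, and let $\Phi$ be the formula of Lemma~\ref{lem:unfold} for $t$ insertions
of $+$. For a number $m$ and a string $T\in\{0,1\}^{m^t}$ consider
\[
Z_0\cdots Z_{t-1}\,T,\qquad\text{where}\quad
Z_j=\bigl(\square\,a^{m^j}\bigr)^{m-1}\,\square\,{-}\,.
\]
Each $\square$ is an empty position, called a \emph{slot}. We insert further empty
positions so that the slots are $g,2g,\dots,tmg$ for some $g$. Neither $g$ nor the
size $n$ depends on $T$. Let $S_T$ be a reachable state with this word structure.

For $0\le e_j<m$, insert $+$ into the slot of $Z_j$ that has $e_j$ groups of letters
$a$ to its right within $Z_j$. Doing so for every $j$ produces the value
$\sum_je_jm^j$, and the program reports the bit of $T$ at this offset. Hence the truth
table of $\Phi$ on the slots of $S_T$ determines $T$. There are thus $2^{m^{k+1}}$
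different truth tables. We show that there are only $2^{O(m^k)}$, a contradiction for
large $m$.

In case (1), every term has at most one variable, so every atom of $\Phi$ has at most
$k$ variables. Its truth table on the slots has at most $(tm)^k$ bits, and the number
of atoms does not depend on $m$.

In case (2), the values of the terms of $\Phi$ on slots do not depend on $T$. By
induction on terms, they are congruent modulo $n$ to numbers $\alpha g+\beta$ with
$|\alpha|=O(m)$ and $|\beta|=O(1)$. So they lie in a fixed set of $O(m)$ positions.
The truth table of $\Phi$ is determined by the restrictions of the relations to this
set, which take $O(m^k)$ bits.
\end{proof}

Together with Theorem~\ref{thm:dcfl} this gives a separation on formal languages.

\begin{corollary}
Some language in \DynQF{} cannot be maintained with unary functions and arbitrary
precomputation. In particular, $\DynQF\not\subseteq\DynPROP(\SUCC,\Rel)$.
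\end{corollary}

\medskip\noindent{\it Nondeterministic languages.}
SETH \cite{IP} states that for every $\epsilon>0$ there is a $q$ such that
satisfiability of $q$-CNF formulas with $N$ variables cannot be decided in time
$O(2^{(1-\epsilon)N})$ on a random access machine. We use the sparsification lemma
\cite{IPZ}. \emph{For all $q$ and $\theta>0$ there is a $c$ such that every $q$-CNF
formula with $N$ variables can be rewritten, in time $2^{\theta N}N^{O(1)}$, as a
disjunction of at most $2^{\theta N}$ $q$-CNF formulas with at most $cN$ clauses each.}

A word of the language \COMMON{} is a sequence of bit strings separated by $\#$, some
of which are preceded by a star. The starred strings $u_1,\dots,u_t$, $t\ge1$, must
have factorizations $u_j=x_j1y_j$ with $|y_j|=|x_{j+1}|$ for all $j<t$. A
nondeterministic one-counter automaton can guess and check the factorizations, so
\COMMON{} is context-free. Suppose all $u_j$ have the same length, and reverse those
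with even index. The condition then says that all the strings have a $1$ at a common
offset.

\begin{theorem}\label{thm:seth}
If SETH holds, then \COMMON{} is not in \DynQF, even with precomputation in polynomial
time.
\end{theorem}

\begin{proof}
We use the split-and-list technique of Williams \cite{Williams}. Suppose a program
maintains \COMMON. There is a constant $k\ge1$ such that its precomputation and any $n$
updates on a universe of size $n$ can be simulated in time $O(n^{k+1})$, with all
relations and functions stored as arrays. Put $\epsilon=1/(2k+3)$.

Fix $c$, and consider a CNF formula with $N$ variables and at most $cN$ clauses. Call
$b=\lceil\epsilon N\rceil$ of the variables \emph{inner} and the others \emph{outer}.
Divide the clauses into $t=\lceil c/\epsilon\rceil$ groups of at most $b$ clauses. For
each subset $J$ of the $j$-th group, form a bit string $v_{j,J}$ of length $2^b$. Its
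bit for an inner assignment is $1$ if this assignment makes a literal true in every
clause of $J$. Reverse the string if $j$ is even.

Write all these strings into a word structure, group by group, separated by $\#$ and
each preceded by an empty position. Its size is $n=O(4^b)$. Simulating the program on
these insertions yields a state $S$ in time
\[
2^{(2k+2)\epsilon N}N^{O(1)}=2^{(1-\epsilon)N}N^{O(1)}.
\]

For an outer assignment, let $J_j$ be the set of clauses in group $j$ in which it makes
no literal true. The assignment extends to a satisfying one if and only if starring
$v_{1,J_1},\dots,v_{t,J_t}$ gives a word of \COMMON. By Lemma~\ref{lem:unfold} this can
be decided, without changing $S$, by evaluating a quantifier-free formula that depends
only on $t$ and the program. That takes a constant number of array lookups. Trying all
$2^{N-b}$ outer assignments thus decides satisfiability in total time
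$2^{(1-\epsilon)N}N^{O(1)}$.

The constant $\epsilon$ does not depend on $c$. The sparsification lemma with
$\theta=\epsilon/2$ therefore gives time $2^{(1-\epsilon/2)N}N^{O(1)}$ for every $q$,
contradicting SETH.
\end{proof}

As all context-free languages are in \DynFO{} \cite{GMS}, we can conclude the following.

\begin{corollary}
If SETH holds, then $\DynQF\subsetneq\DynFO$, already on formal languages.
\end{corollary}

\section{Conclusion}

The characterization of the regular languages by quantifier-free updates withstands
shallow functions and arithmetic without carries. Adding or subtracting one already
yields all visibly pushdown languages, and updatable functions of higher arity yield all
deterministic context-free languages. Unary functions do not suffice for the latter.
Several questions remain.
\begin{itemize}
\item Is every unambiguous context-free language in \DynQF? The automaton for \COMMON{}
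is ambiguous, so Theorem~\ref{thm:seth} does not speak against this.
\item Do binary functions suffice for the deterministic context-free languages? The
least sufficient arity is between two and four.
\item Does Theorem~\ref{thm:reg} hold for all built-in functions under which $r$
positions generate a number of positions bounded in terms of $r$ alone?
\item Can \COMMON{} be excluded from \DynQF{} without a complexity assumption?
\end{itemize}

\end{document}
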